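\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rlct}{rlct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Maximal Singularity Index for Generic Families\\ of Phases in a Fixed Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
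\maketitle

\begin{abstract}
Arnold asked for the largest singularity index $\beta_l(n)$ that cannot be removed from families of functions of $n$ variables with $l$ parameters. This number governs the intensity of short waves on generic caustics. We determine its behaviour for every fixed $n$: as $l\to\infty$, one has $n/2-\beta_l(n)\sim n\,(n!\,l)^{-1/n}$. We also find a two-term formula for the number of parameters at which a given index first appears; the second term oscillates. Moreover, we compute $\beta_l(n)$ exactly for a set of $l$ of density at least $3/16$. In particular, for all large $d$ a nondegenerate form of degree $d$ has the largest index among the critical points in $n$ variables of its codimension. The main tool is a lower bound for the codimension of the set of polynomials with small log canonical threshold.
\end{abstract}

\section{Introduction}

A critical point of a phase $f$ in $n$ variables contributes to the integral $\int e^{i\tau f}\varphi\,dx$ a term of order $\tau^{\beta-n/2}$, up to powers of $\log\tau$. The number $\beta$ is its \emph{singularity index}. If the phase depends on $l$ parameters, degenerate critical points persist under perturbation. The problem of finding the largest index $\beta_l(n)$ that persists goes back to \citet{A73,A75}; see also \citet[Chapter~6]{AGV88}.

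For one variable $\beta_l(1)=\frac12-\frac1{l+2}$. For $l\le 10$ the values were obtained from the classification of critical points. For $n$ large compared with $l$, Arnold conjectured that nondegenerate cubic forms are extremal. We study the opposite regime, where $n$ is fixed and $l$ grows, and where no classification is available. For $n=2$ the results of \citet{V76} reduce the question to Newton polygons, but the same paper shows that Newton polyhedra do not determine the index for $n\ge3$. We know of no earlier determination of the asymptotics of $\beta_l(n)$ for any $n\geq 3$.

Three questions are answered below, for every $n\ge2$.
\begin{itemize}
\item \emph{How fast does $\beta_l(n)$ approach $n/2$?} Put $T=(n!\,(l+n+1))^{1/n}$. If $T>2n$, then
\[
\frac{n}{T+n}\ \le\ \frac n2-\beta_l(n)\ \le\ \frac n{T-n}.
\]
\item \emph{How many parameters are needed for an index of at least $n/2-n/D$ to persist?} The answer is
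\[
\binom{\Phi(D)+n-1}{n}+O(D^{n-4/3}),
\]
where $\Phi$ is defined in \eqref{Phi} below and $\Phi(D)-D$ has period $1$.
\item \emph{Are nondegenerate forms of large degree extremal?} They are. Let $l_d=\binom{d+n-1}{n}-n-1$ be the codimension of the critical points of order $d$. For large $d$ we have
\[
\beta_l(n)=\frac n2-\frac nd\qquad\text{for}\qquad l_d\le l\le l_d+(\kappa_n-o(1))(l_{d+1}-l_d),
\]
with an optimal constant $\kappa_n\ge3/16$.
\end{itemize}

In Section~\ref{codim} we bound from below the codimension of the locus of polynomials with small log canonical threshold. We do not describe its components. Instead, we find for each of them a space of monomials that meets its tangent space trivially. These monomials are counted in Section~\ref{lattice}. The three answers are proved in Section~\ref{main} as Theorems~\ref{asymptotics} and~\ref{exact}. The counterpart for roots of Bernstein-Sato polynomials is Corollary~\ref{complex}.

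\subsection{Notations}

We fix $n\ge 2$. The letter $D$ denotes a real number greater than $n$, and $a=n/D<1$. All $O$-estimates refer to $D\to\infty$, with constants depending only on $n$. We write $P_N$ for the space of complex polynomials of degree at most $N$ in $x_1,\dots,x_n$, and $\N=\{0,1,2,\dots\}$. For real $t$ put
\[
B(t)=\binom{t+n-1}{n}=\frac{t(t+1)\cdots(t+n-1)}{n!},\qquad \psi(t)=\lceil t\rceil-t .
\]
For a positive integer $d$, there are $B(d)$ monomials of degree less than $d$.

The \emph{weight} of $x^m$ with respect to $w\in\R^n_{\ge0}$ is $\langle m,w\rangle$. We set
\[
W_D=\Big\{w\in\R^n_{\ge0}\ \Big|\ \sum w_i=a\Big\},\qquad
M(w,t)=\#\{m\in\N^n\mid\langle m,w\rangle<t\}.
\]
For $w\in W_D$ let $\delta(w)=a-n\min_i w_i$. Then $0\le\delta(w)\le a$, and $\delta(w)=0$ only for the \emph{constant} weight $(1/D,\dots,1/D)$. Put
\[
L^-(D)=\min_{w\in W_D}M(w,1-\delta(w)),\qquad L^+(D)=\min_{w\in W_D}M(w,1).
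\]

Let $\xi$ be uniformly distributed on the simplex $\{\xi\in\R^n_{\ge0}\mid\sum\xi_i=1\}$, and let $\E$ denote expectation. For $u$ in $U=\{u\in\R^n\mid\sum u_i=0\}$, the variable $X_u=\langle u,\xi\rangle$ has mean zero. We define
\begin{equation}\label{Phi}
\Phi_u(D)=\E\lceil D+X_u\rceil,\qquad
\Phi(D)=\inf_{u\in U}\Phi_u(D),\qquad
\kappa_n=\inf_{u\in U\setminus\{0\}}\E\lceil X_u\rceil .
\end{equation}
Thus $\Phi_u(D)-D=\E\psi(D+X_u)\in[0,1]$.

\section{Preliminaries}

Let $x_0$ be a critical point of a smooth function $f$ on $\R^n$. Its \emph{order} is the order of vanishing of $f-f(x_0)$. If its Milnor number is finite, then for amplitudes $\varphi$ supported near $x_0$ there is an expansion
\[
\int e^{i\tau f}\varphi\,dx\ \sim\ e^{i\tau f(x_0)}\sum_{p,q}c_{p,q}(\varphi)\,\tau^p(\log\tau)^q,\qquad \tau\to+\infty .
\]
The singularity index is $p+n/2$ for the largest $p$ that occurs for some $\varphi$. To a critical point of infinite Milnor number we assign the index $n/2$. Such points do not occur in generic families.

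A \emph{family with $l$ parameters} is an element $F(x,y)$ of $C^\infty(\R^n\times\R^l)$, which carries the Whitney topology. Its critical points are those of the functions $F(\cdot,y)$. A property is \emph{generic} if it holds on a residual, hence dense, set of families.

\begin{definition}
A number $b$ is \emph{irremovable for $l$ parameters} if every family in some nonempty open set has a critical point of index at least $b$. We denote by $\beta_l(n)$ the supremum of these $b$. We denote by $\ell_n(D)$ the least $l$ for which $n/2-n/D$ is irremovable.
\end{definition}

An irremovable number stays so when a parameter is added. Therefore
\begin{equation}\label{inverse}
l\ge\ell_n(D)\ \Rightarrow\ \beta_l(n)\ge\frac n2-\frac nD,\qquad
l<\ell_n(D)\ \Rightarrow\ \beta_l(n)\le\frac n2-\frac nD .
\end{equation}

We need finite determinacy and transversality in the following standard form.

\begin{theorem}[Thom, Tougeron; see \citealp{T68,AGV85}]\label{TT}\hfill
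\begin{enumerate}
\item Near a critical point of finite Milnor number, a smooth change of coordinates turns the function into its Taylor polynomial of any sufficiently high degree.
\item Let $N$ be large in terms of $n$ and $l$. Let $Y$ be an algebraic set of codimension greater than $n+l$ in the space of real polynomials of degree at most $N$ without constant term. Then for a generic family $F$ with $l$ parameters, the Taylor polynomial of degree $N$ of $F(x+\cdot,y)-F(x,y)$ never lies in $Y$. Moreover, all critical points have finite Milnor number, and degree $N$ suffices in the first statement.
\end{enumerate}
\end{theorem}

For a nonzero complex polynomial with $f(0)=0$, the \emph{log canonical threshold} $\lct(f)$ is the supremum of the $s$ such that $|f|^{-2s}$ is integrable near $0\in\C^n$. We put $\lct(0)=0$. On a log resolution, $\lct(f)$ is the minimum of $A(\ord_\Gamma)/\ord_\Gamma(f)$ over the divisors $\Gamma$ whose image contains $0$. Here $A$ denotes the log discrepancy. The largest root of the local Bernstein-Sato polynomial is $-\lct(f)$ \citep[\S\S8,\,10]{K97}. The set
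\[
\Sigma_N(D)=\{f\in P_N\mid f(0)=0,\ \lct(f)\le a\}
\]
is Zariski closed \citep{DK01}.

For real $f$, let $\rlct(f)$ be the supremum of the $s$ such that $|f|^{-s}$ is integrable near $0\in\R^n$. On a resolution defined over $\R$ it is the same minimum, taken over fewer divisors. Hence $\rlct(f)\ge\lct(f)$.

\begin{theorem}[\citealp{V76}; {\citealp[Theorem~7.5]{AGV88}}]\label{Var}
Let $f$ be a real polynomial with $f(0)=0$ and with a critical point of finite Milnor number at $0$. Its singularity index is at most $n/2-\rlct(f)$, with equality if $\rlct(f)<1$.
\end{theorem}

\begin{lemma}\label{box}
Let $w\in W_D$ have positive entries, and let all monomials of $f$ have weight at least $1$. Then $\lct(f)\le a$. If $f$ is real, then also $\rlct(f)\le a$.
\end{lemma}

\begin{proof}
We have $|f|\le C\eps$ on the box $|x_i|\le\eps^{w_i}$. Its volume is a constant times $\eps^{a}$ in $\R^n$, and a constant times $\eps^{2a}$ in $\C^n$. So the integrals of $|f|^{-a}$, respectively $|f|^{-2a}$, over these boxes do not tend to zero with $\eps$.
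\end{proof}

Now let $k$ be a finitely generated extension of $\C$ with transcendence basis $z_1,\dots,z_r$. Put $K=k(x_1,\dots,x_n)$ and $s=n+r$. Let $v$ be a \emph{divisorial valuation} of $K$, that is, a positive multiple of $\ord_\Gamma$ for a prime divisor $\Gamma$ on a smooth model of $K$. Choose a uniformizer $\pi$ and units $u_2,\dots,u_s$ whose residues are algebraically independent. The log discrepancy is $A(v)=v(\phi)$, where
\[
dz_1\wedge\dots\wedge dz_r\wedge dx_1\wedge\dots\wedge dx_n=\phi\,\eta,\qquad
\eta=\frac{d\pi}{\pi}\wedge du_2\wedge\dots\wedge du_s .
\]
Fix an extension of $v$ to the algebraic closure $\overline K$. The derivations $\partial/\partial z_j$ and $\partial/\partial x_i$ extend uniquely to $\overline K$. We use the following well-known inequality twice.

\begin{lemma}\label{jac}
Let $h_1,\dots,h_s\in\overline K\setminus\{0\}$, and let $\Jac(h)$ be their Jacobian determinant with respect to $(z,x)$. Then
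\[
v(\Jac(h))+A(v)\ \ge\ v(h_1)+\dots+v(h_s).
\]
\end{lemma}

\begin{proof}
The valuation $v$ is divisorial on $K(h_1,\dots,h_s)$. Let $\mathcal O$ be its valuation ring and $\pi'$ a uniformizer. The module $\Omega_{\mathcal O/\C}$ has the basis $d\pi',du_2,\dots,du_s$. Hence the module $\Lambda$ with basis $d\pi'/\pi',du_2,\dots,du_s$ contains all the forms $dh_j/h_j$.

Write $\pi$ as a unit times $\pi'^{\,e}$. The coefficient of $d\pi'/\pi'$ in $d\pi/\pi$ is congruent to $e$ modulo $\pi'$, so it is a unit. Thus $\eta$ generates $\bigwedge^s\Lambda$. The claim follows from
\[
\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_s}{h_s}=\frac{\Jac(h)\,\phi}{h_1\cdots h_s}\,\eta .\qedhere
\]
\end{proof}

\section{Codimension of the Locus of Small Thresholds}\label{codim}

By Lemma~\ref{box}, the codimension of $\Sigma_N(D)$ is at most $L^+(D)$. However, the linear spaces of that lemma do not exhaust $\Sigma_N(D)$, even if changes of coordinates are allowed.

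\begin{example}
Let $q$ be a nondegenerate quadratic form in $n\ge3$ variables and $f=q^e$. Then $\lct(f)=1/e$. Suppose that in some local coordinates all monomials of $f$ have weight at least $1$. A nonzero term of the Hessian determinant of $q$ at $0$ gives a permutation $\sigma$ with $w_i+w_{\sigma(i)}\ge1/e$ for all $i$. Hence $\sum w_i\ge n/(2e)>\lct(f)$.
\end{example}

Two earlier lower bounds are close to the one we need.

\subsection{Varchenko}

\citet{V82} bounded the codimension of a stratum $\mu=\mathrm{const}$ from below by the number of spectral numbers in $(\alpha,\alpha+1)$, where $\alpha$ is the smallest one. His proof, like ours, restricts the tangent space of the stratum. To apply his bound one has to know the spectrum, whereas we know only the threshold.

\subsection{de Fernex, Ein and Musta\c t\u a}

For an ideal of finite colength with threshold at most $a$, \citet{dFEM04} proved that the colength is at least $D^n/n!$. They degenerate the ideal to a monomial one. \citet{Z20} counts lattice points in the same situation. Our locus is not a linear space. It is a union of valuation ideals, and the valuation moves in a family of unknown dimension, which would have to be subtracted from the colength.

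\subsection{A new bound}

We avoid that family by differentiating the generic member of a component with respect to its coefficients. The idea of differentiating in the parameter directions is familiar from \citet{EKL95}, where it is applied to multiplicities. The weights in the next lemma are successive radii in the sense of non-archimedean geometry. For $n=2$ their relation with the log discrepancy is the thinness formula of \citet{FJ04}.

\begin{lemma}\label{weights}
Let $v$ be a divisorial valuation of $K$ with $A(v)\le a$. Assume that $v\ge0$ on $k[x]$, and that $v(g)=0$ whenever $g\in k[x]$ and $g(0)\neq0$. Then there is $w\in W_D$ with the following properties.
\begin{enumerate}
\item[(1)] $\min_i w_i=\min_i v(x_i)$.
\item[(2)] Every nonzero $g\in k[x]$ contains a monomial $x^m$ with $v(g)\le\langle m,w\rangle$.
\item[(3)] $v(\partial g/\partial z_j)\ge v(g)-\delta(w)$ for all nonzero $g\in k[x]$ and all $j$.
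\end{enumerate}
\end{lemma}

\begin{proof}
Number the variables so that $v(x_1)$ is minimal. For $i\ge2$ let $K_i$ be the algebraic closure of $k(x_1,\dots,x_{i-1})$ in $\overline K$. Put
\[
w_1=v(x_1),\qquad w_i=\sup_{c\in K_i}v(x_i-c)\quad(i\ge2).
\]
Taking $c=0$ shows that $w_i\ge w_1$. For any $c_i\in K_i$, the tuple
\[
(z_1,\dots,z_r,\ x_1,\ x_2-c_2,\dots,x_n-c_n)
\]
has a triangular Jacobian matrix with determinant $1$. Since $v(z_j)=0$, Lemma~\ref{jac} gives $\sum w_i\le A(v)\le a$. We increase $w_n$ so that $\sum w_i=a$. Then $w\in W_D$ and (1) holds.

For (2), we show by induction on $i$ that $v(g)\le\langle m,w\rangle$ for $0\ne g\in k[x_1,\dots,x_i]$, where $x^m$ is the leading monomial of $g$ in the lexicographic ordering with $x_n>\dots>x_1$. For $i=1$ the assumption gives $v(g)=\ord_0(g)\,w_1\le\deg(g)\,w_1$. For $i\ge2$ factor
\[
g=b\,(x_i-c_1)\cdots(x_i-c_{m_i}),\qquad b\in k[x_1,\dots,x_{i-1}],\quad c_j\in K_i .
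\]
Then $v(g)\le v(b)+m_iw_i$, and the induction hypothesis applies to $b$.

For (3), replace $z_j$ by $g$ in the tuple $(z,x)$. The new tuple has Jacobian determinant $\partial g/\partial z_j$. By Lemma~\ref{jac},
\[
v(\partial g/\partial z_j)\ \ge\ v(g)+\sum_i v(x_i)-A(v)\ \ge\ v(g)+nw_1-a .\qedhere
\]
\end{proof}

\begin{theorem}\label{bound}
Let $Z$ be an irreducible component of $\Sigma_N(D)$ of codimension $c\le N$ in $P_N$. Then there is $w\in W_D$ such that
\[
c\ \ge\ M(w,1-\delta(w)),
\]
and such that either $w$ is not constant, or all members of $Z$ have order at least $D$.
\end{theorem}

\begin{proof}
Let $k=\C(Z)$, and let $f\in k[x]$ be the generic member of $Z$. It is nonzero, because $c<\dim P_N$. Choose the transcendence basis $z_1,\dots,z_r$ of $k$ among the coefficients of $f$. Let $Z^\circ\subset Z$ be a smooth dense open set on which the $z_j$ are local coordinates.

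Take a log resolution of $f$, viewed as a function on $Z^\circ\times\C^n$. By generic smoothness it restricts to a log resolution of a general member of $Z$, with the same multiplicities. That member has threshold at most $a$. Hence there is a divisor $\Gamma$ whose image contains $Z^\circ\times\{0\}$ and for which $A(\ord_\Gamma)\le a\,\ord_\Gamma(f)$. The valuation $v=\ord_\Gamma/\ord_\Gamma(f)$ has $v(f)=1$ and satisfies the assumptions of Lemma~\ref{weights}. Let $w$ be the resulting weight and $t=1-\delta(w)$.

Consider two $k$-subspaces of $P_N\otimes k$. The space $V$ is spanned by $\partial f/\partial z_1,\dots,\partial f/\partial z_r$. It has dimension $r$, since the $z_j$ are coefficients of $f$. The space $V'$ is spanned by the monomials of degree at most $N$ and weight less than $t$. By (3) we have $v\ge t$ on $V$. By (2) we have $v<t$ on $V'\setminus\{0\}$. So $V\cap V'=0$, and
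\[
\dim V'\le\dim P_N-r=c\le N .
\]
If a monomial of degree greater than $N$ had weight less than $t$, its divisors would give $N+1$ monomials in $V'$. Therefore $\dim V'=M(w,t)$.

Suppose that $w$ is constant. By (1) and (2), every nonzero form $g$ has $v(g)=\deg(g)/D$. Hence $1=v(f)=\ord_0(f)/D$, which gives the last assertion.
\end{proof}

\section{Lattice Points below a Hyperplane}\label{lattice}

The loss $\delta(w)$ in Theorem~\ref{bound} is small when $w$ is nearly constant, and other weights have too many lattice points to compete. We now use this to show that $L^-(D)$ and $L^+(D)$ agree in their first two terms.

The cubes $m+[0,1)^n$ with $\langle m,w\rangle<t$ cover $\{y\in\R^n_{\ge0}\mid\langle y,w\rangle<t\}$. So for $t>0$
\begin{equation}\label{volume}
M(w,t)\ge\frac{t^n}{n!\,w_1\cdots w_n}.
\end{equation}
On $W_D$ we have $w_1\cdots w_n\le D^{-n}$ and $\delta(w)\le n/D$. Using the constant weight for the upper bound, we obtain
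\begin{equation}\label{first}
\frac{(D-n)^n}{n!}\le L^-(D)\le L^+(D)\le B(\lceil D\rceil)\le\frac{(D+n)^n}{n!}.
\end{equation}

\subsection{The function $\Phi$}

For $u\in U\setminus\{0\}$ let $R(u)=\max u_i-\min u_i$. The density of $X_u$ is log-concave by the Brunn--Minkowski inequality. Let $p_u$ be its maximum.

\begin{lemma}\label{smooth}
For $u\in U\setminus\{0\}$ and real $t,t'$ we have
\[
p_u\le\frac{n-1}{R(u)},\qquad
|\E\psi(t+X_u)-\E\psi(t'+X_u)|\le p_u|t-t'|,\qquad
\Big|\E\psi(t+X_u)-\frac12\Big|\le\frac{p_u}8 .
\]
\end{lemma}

\begin{proof}
The simplex has dimension $n-1$. It contains the two pyramids over its largest section $X_u=\mathrm{const}$ whose apexes are vertices where $X_u$ is extremal. Comparing volumes gives the first inequality.

The density is unimodal, so it equals $\int_0^{p_u}\mathbf 1_{I_\lambda}\,d\lambda$ for certain intervals $I_\lambda$. For an interval $I$, the integrals of $\psi$ over $t+I$ and $t'+I$ differ by at most $|t-t'|$. Also $|\int_I(\psi-\frac12)|\le\frac18$, because $\psi-\frac12$ has the primitive
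\[
G(y)=\tfrac12\,\psi(y)\,(1-\psi(y))\in[0,\tfrac18].
\]
Integration over $\lambda$ gives the other two inequalities.
\end{proof}

\begin{lemma}\label{jump}
We have $3/16\le\kappa_n\le(1-1/n)^{n-1}$. The function $\Phi$ is nondecreasing, and at an integer $d$
\[
\Phi(d)=d,\qquad \inf_{D>d}\Phi(D)=d+\kappa_n .
\]
\end{lemma}

\begin{proof}
Let $u\neq0$. If $p_u\le5/2$, then $\E\lceil X_u\rceil=\E\psi(X_u)\ge3/16$ by Lemma~\ref{smooth}. Otherwise we use two facts on log-concave variables of mean zero \citep[Lemmas 5.4 and 5.5]{LV07}: the event $X_u>0$ has probability at least $1/e$, and $p_u^2\,\E X_u^2\le1$. Since $\lceil y\rceil\ge\mathbf 1_{y>0}-y^2$, we get
\[
\E\lceil X_u\rceil\ge\frac1e-\frac4{25}>\frac3{16}.
\]
The variable $X_u=\xi_1-1/n$ gives the upper bound.

Each $\Phi_u$ is nondecreasing, and $\Phi_u(d)\ge d=\Phi_0(d)$. For $u\ne0$ the function $\Phi_u$ is continuous, with $\Phi_u(d)=d+\E\lceil X_u\rceil$. Finally, $\Phi_0(D)\ge d+1$ for $D>d$. The remaining claims follow.
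\end{proof}

\subsection{The second term}

We use throughout that, for $0\le\sigma\le1$,
\begin{equation}\label{expandB}
B(D+\sigma)=\frac{D^n}{n!}+\Big(\frac{n-1}2+\sigma\Big)\frac{D^{n-1}}{(n-1)!}+O(D^{n-2}).
\end{equation}

\begin{lemma}\label{count}
Let $d_i=D+O(\sqrt D)$ for $1\le i\le n$. The number of $m\in\N^n$ with $\sum m_i/d_i<1$ is
\[
\frac{d_1\cdots d_n}{n!}+\Big(\frac{n-1}2+\E\psi\big(\textstyle\sum d_i\xi_i\big)\displaystyle\Big)\frac{D^{n-1}}{(n-1)!}+O(D^{n-3/2}).
\]
\end{lemma}

\begin{proof}
For $y\in\R^{n-1}$ put $h(y)=d_n(1-\sum_{i<n}y_i/d_i)$, and let $S=\{y\ge0\mid h(y)>0\}$. The number in question is the sum of $h(m)+\psi(h(m))$ over $m\in S\cap\Z^{n-1}$. We compare both sums with integrals, using unit cubes centred at the lattice points. Any hyperplane meets $O(D^{n-2})$ of the cubes in a box of side $O(D)$.

The midpoint rule for $\max(h,0)$ is exact on the cubes that do not meet $h=0$, and has error $O(1)$ on the others. So up to $O(D^{n-2})$, the first sum equals
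\[
\int_{[-1/2,\infty)^{n-1}}\max(h,0)\,dy=\frac{d_1\cdots d_n}{n!}\Big(1+\sum_{i<n}\frac1{2d_i}\Big)^n
=\frac{d_1\cdots d_n}{n!}+\frac{n-1}{2}\cdot\frac{D^{n-1}}{(n-1)!}+O(D^{n-3/2}).
\]

In the second sum we may replace $h$ by $g(y)=h(y)+\sum y_i$, since $\psi$ has period $1$. The affine function $g$ takes the values $d_1,\dots,d_n$ at the vertices of $S$, and its gradient is $O(D^{-1/2})$. If $g$ is not constant, then near $S$ the function $\psi\circ g$ jumps along $O(\sqrt D)$ hyperplanes. These and the boundary of $S$ meet $O(D^{n-3/2})$ cubes. On every other cube $\psi\circ g$ varies by $O(D^{-1/2})$. Up to $O(D^{n-3/2})$, the second sum is therefore
\[
\int_S\psi(g(y))\,dy=\vol(S)\cdot\E\psi\big(\textstyle\sum d_i\xi_i\big).
\]
It remains to note that $\vol(S)=D^{n-1}/(n-1)!+O(D^{n-3/2})$.
\end{proof}

\begin{lemma}\label{lower}
Let $w\in W_D$ satisfy $M(w,1-\delta(w))\le(D+n)^n/n!$. Then there is $u\in U$, nonzero if $w$ is not constant, such that
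\[
M(w,1-\delta(w))\ \ge\ B(\Phi_u(D))-O(D^{n-3/2}).
\]
\end{lemma}

\begin{proof}
For constant $w$ take $u=0$. Otherwise write $w_i=(1+\eps_i)/D$, so that $\sum\eps_i=0$, and let $\eps=\max|\eps_i|>0$. The count is finite, so $-1<\eps_i\le n-1$. On this interval $\log(1+y)\le y-y^2/(2n)$. Hence \eqref{volume} gives
\[
(D+n)^n\ \ge\ (D-n)^n\,e^{\eps^2/(2n)},
\]
and so $\eps=O(D^{-1/2})$.

Put $t=1-\delta(w)$ and $d_i=t/w_i$. Since $\delta(w)\le n\eps/D$, we have
\[
d_i=D-D\eps_i+O(D\eps^2+\eps),\qquad
d_1\cdots d_n\ge(D-n\eps)^n=D^n-O(D^{n-3/2}).
\]
In particular, Lemma~\ref{count} applies. Let $\bar d$ be the mean of the $d_i$, and put $u_i=d_i-\bar d$. Then $\bar d-D=O(D\eps^2+\eps)$, and $R(u)\ge D\eps/2$ for large $D$. By Lemma~\ref{smooth},
\[
\E\psi\big(\textstyle\sum d_i\xi_i\big)=\E\psi(\bar d+X_u)=\Phi_u(D)-D+O(\eps+1/D).
\]
Now the claim follows from Lemma~\ref{count} and \eqref{expandB}.
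\end{proof}

\begin{proposition}\label{twoterm}
Both $L^-(D)$ and $L^+(D)$ equal $B(\Phi(D))+O(D^{n-4/3})$.
\end{proposition}

\begin{proof}
The lower bound for $L^-(D)$ follows from \eqref{first} and Lemma~\ref{lower}. It remains to bound $L^+(D)$ from above.

There is $u\in U$ with $\Phi_u(D)\le\Phi(D)+O(D^{-1/3})$ such that $u=0$ or $R(u)\le D^{1/3}$. Indeed, if $R(u)>D^{1/3}$, rescale $u$ to make $R(u)=D^{1/3}$. By Lemma~\ref{smooth}, the value $\Phi_u(D)-D$ is $\frac12+O(D^{-1/3})$ both before and after rescaling.

If $u=0$, the constant weight gives the bound. Otherwise let $R=R(u)$. We have
\[
\frac nD\le\sum\frac1{D+u_i}\le\frac nD+O(R^2/D^3).
\]
So there is $\sigma\ge0$ with $\sigma=O(R^2/D)$ such that the numbers $d_i=D+\sigma+u_i$ satisfy $\sum1/d_i=n/D$. For these,
\[
d_1\cdots d_n\le(D+\sigma)^n=D^n+O(D^{n-4/3}),\qquad
\E\psi\big(\textstyle\sum d_i\xi_i\big)=\Phi_u(D)-D+O(R/D),
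\]
the latter by Lemma~\ref{smooth}. Apply Lemma~\ref{count} to the weight $w_i=1/d_i$.
\end{proof}

\begin{corollary}\label{complex}
Let $N\ge B(\lceil D\rceil)$. In $P_N$, consider the nonzero polynomials whose local Bernstein-Sato polynomial at $0$ has a root greater than or equal to $-n/D$. Their codimension lies between $L^-(D)$ and $L^+(D)$. Hence it is $B(\Phi(D))+O(D^{n-4/3})$.
\end{corollary}

\begin{proof}
This set is $\Sigma_N(D)\setminus\{0\}$. Its codimension is at most $L^+(D)\le N$ by Lemma~\ref{box}, and then at least $L^-(D)$ by Theorem~\ref{bound}.
\end{proof}

\section{Maximal Singularity Index}\label{main}

\subsection{Passing to real families}

\begin{lemma}\label{generic}
Fix $l$ and $D$, and let $N$ be large. In a generic family with $l$ parameters, consider a critical point of index at least $n/2-a$. Its Taylor polynomial of degree $N$, without the constant term, lies on a component of $\Sigma_N(D)$ of codimension at most $l+n+1$.
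\end{lemma}

\begin{proof}
The real points of the other components have codimension greater than $l+n$ among the real polynomials without constant term. We take them as the set $Y$ in Theorem~\ref{TT}. The critical point has the same index as its Taylor polynomial $f$. By Theorem~\ref{Var} we get $\lct(f)\le\rlct(f)\le a$. So $f\in\Sigma_N(D)\setminus Y$.
\end{proof}

\begin{proposition}\label{sandwich}
For every $D>n$ we have $L^-(D)\le\ell_n(D)+n+1\le L^+(D)$.
\end{proposition}

\begin{proof}
Let $l+n+1<L^-(D)$ and $N\ge l+n+1$. By Theorem~\ref{bound}, no component of $\Sigma_N(D)$ has codimension at most $l+n+1$. By Lemma~\ref{generic}, a generic family has no critical point of index at least $n/2-a$. This proves the first inequality.

For the second, choose $w$ with $M(w,1)=L^+(D)$. Then $0<w_i<1$. Let $S$ be the set of nonconstant monomials of weight less than $1$, and let $e_i=\lceil1/w_i\rceil\ge2$. The set $S$ contains $x_i$ and $x_i^{e_i-1}$, but not $x_i^{e_i}$. Let $S'$ be $S$ without the $n$ monomials $x_i^{e_i-1}$, and put
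\[
F(x,y)=\sum_i x_i^{e_i}+\sum_{x^m\in S'}y_mx^m .
\]
This family has $L^+(D)-n-1$ parameters.

The map $(x,y)\mapsto(\partial_x^mF(x,y)/m!)_{x^m\in S}$ vanishes at the origin. Its differential there is invertible: it sends $\partial/\partial y_m$ to the basis vector of $x^m$, and $\partial/\partial x_i$ to $e_i$ times the basis vector of $x_i^{e_i-1}$. So this map has a zero for every family close to $F$. Such a zero is a critical point at which all nonconstant Taylor monomials have weight at least $1$. If its Milnor number is finite, its index is at least $n/2-a$ by Theorem~\ref{TT}, Lemma~\ref{box} and Theorem~\ref{Var}. Otherwise its index is $n/2$.
\end{proof}

\subsection{Asymptotics}

\begin{theorem}\label{asymptotics}
Let $n\ge2$.
\begin{enumerate}
\item If $T=(n!\,(l+n+1))^{1/n}>2n$, then
\[
\frac n{T+n}\le\frac n2-\beta_l(n)\le\frac n{T-n}.
\]
In particular, $n/2-\beta_l(n)\sim n\,(n!\,l)^{-1/n}$ as $l\to\infty$.
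\item As $D\to\infty$,
\[
\ell_n(D)=\frac{D^n}{n!}+\Big(\frac{n-1}2+\Phi(D)-D\Big)\frac{D^{n-1}}{(n-1)!}+O(D^{n-4/3}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{sandwich} and \eqref{first}, we have $\ell_n(T-n)\le l$, and $\ell_n(D)>l$ for all $D>T+n$. So the first statement follows from \eqref{inverse}. The second follows from Propositions~\ref{sandwich} and~\ref{twoterm} together with \eqref{expandB}.
\end{proof}

\subsection{Exact values}

At an integer, the jump of $\Phi$ outweighs the error term. This turns the asymptotic formula into exact statements. Recall that $l_d=B(d)-n-1$.

\begin{theorem}\label{exact}
For every $n\ge2$ there is a constant $C$ such that the following holds for all sufficiently large integers $d$. Write an integer $l\in[l_d,l_{d+1})$ as $l=l_d+\vartheta\,(l_{d+1}-l_d)$.
\begin{enumerate}
\item We have $\ell_n(d)=l_d$.
\item If $\vartheta\le\kappa_n-Cd^{-1/3}$, then $\beta_l(n)=n/2-n/d$. In a generic family with $l$ parameters, the critical points of this index are exactly the critical points of order $d$.
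\item If $\vartheta\ge\kappa_n+Cd^{-1/3}$, then $\beta_l(n)>n/2-n/d$.
\end{enumerate}
The integers $l$ covered by the second statement have density $\kappa_n\ge3/16$.
\end{theorem}

\begin{proof}
By \eqref{expandB}, we have $l+n+1=B(d+\vartheta)+O(d^{n-2})$. Take $D=d$. By Lemma~\ref{lower}, every nonconstant $w\in W_d$ satisfies
\begin{equation}\label{gap}
M(w,1-\delta(w))\ge B(d+\kappa_n)-O(d^{n-3/2}).
\end{equation}
Indeed, if the hypothesis of that lemma fails, the left side even exceeds $B(d+1)$. The constant weight gives $B(d)$. Since $\kappa_n>0$, we get $L^-(d)=L^+(d)=B(d)$ for large $d$. The first statement now follows from Proposition~\ref{sandwich}.

By Theorem~\ref{asymptotics} and Lemma~\ref{jump},
\[
\min_{d<D\le d+1}\ell_n(D)=B(d+\kappa_n)+O(d^{n-4/3}).
\]
For a suitable $C$, this minimum is greater than $l$ in the second case and at most $l$ in the third. Together with \eqref{inverse} and the first statement, this gives both assertions on $\beta_l(n)$.

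Consider the second case again, and enlarge $C$ so that the right side of \eqref{gap} exceeds $l+n+1$. By Theorem~\ref{bound} and Lemma~\ref{generic}, in a generic family every critical point of index at least $n/2-n/d$ has order at least $d$.

Conversely, by Proposition~\ref{twoterm} we may also assume that $l+n+1<L^-(d+1/j)$ for all integers $j\ge1$. Intersecting countably many residual sets, we see that a generic family has no critical point of index greater than $n/2-n/d$. A critical point of order $d'\ge d$ has index at least $n/2-n/d'$, by Lemma~\ref{box} and Theorem~\ref{Var}. So $d'=d$, and the index is $n/2-n/d$.

The claim on the density follows from $l_{d+1}/l_d\to1$.
\end{proof}

\begin{example}
For $n=2$ the function $\Phi$ has a closed form. The variable $X_u$ is uniform on an interval $[-\rho,\rho]$. With $G$ as in Lemma~\ref{smooth} and $0<\theta<1$,
\[
\Phi_u(d+\theta)=d+\theta+\frac12+\frac{G(\theta+\rho)-G(\theta-\rho)}{2\rho}.
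\]
The numerator is piecewise linear in $\rho$ and vanishes at $\rho=0$. Its corners are at $\rho\equiv\pm\theta$ modulo $1$, where it takes the values $\pm G(2\theta)$. So the minimum is attained at $\rho=1-\theta$, and
\[
\Phi(d+\theta)=d+\min\Big(1,\ \frac1{2(1-\theta)}\Big),\qquad\kappa_2=\frac12 .
\]
Thus $\beta_l(2)=1-2/d$ on asymptotically the first half of the interval $[l_d,l_{d+1})$.
\end{example}

\section{Conclusion and Future Work}

We summarize what has been obtained and what has not.
\begin{enumerate}
\item In each fixed dimension, the asymptotic form of Arnold's problem is solved, including the second term. To this precision the real and the complex problems have the same answer, and Newton polyhedra give it, although they do not determine the index of an individual critical point.
\item We do not have a formula for every $l$. Outside the range of Theorem~\ref{exact}, the values are only enclosed by the two lattice counts of Proposition~\ref{sandwich}. We have also not made explicit how large $d$ must be in that theorem.
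\item For $n\ge3$ we know $\kappa_n$ only as the infimum in \eqref{Phi}. It would be interesting to decide whether it equals the upper bound $(1-1/n)^{n-1}$, as it does for $n=2$.
\item The method needs $D>n$, since the log canonical threshold never exceeds $1$. For this reason it says nothing about Arnold's conjecture on cubic forms, which concerns large $n$.
\end{enumerate}

\end{document}
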